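\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{reduction}{Reduction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{G^\circ}
\newcommand{\adh}{\operatorname{adh}}
\newcommand{\ChVD}{\textsc{ChVD}}

\title{A Short Proof of the Polynomial Kernel for\\ Chordal Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Chordal Vertex Deletion} (\ChVD) one must decide whether removing at
most $k$ vertices makes a given graph chordal. We give a short, self-contained
proof of the theorem of Jansen and Pilipczuk that \ChVD{} has a polynomial
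kernel, using one rounding lemma and two reduction rules. The kernel has
$\Oh(k^{10}\log^{18}k)$ vertices, and a small change to one rule lowers this to
$\Oh(k^{8}\log^{14}k)$; the best earlier bound is $\Oh(k^{12}\log^{10}k)$.
\end{abstract}

\section{Introduction}

A vertex deletion problem asks whether a graph $G$ can be brought into a fixed
graph class by removing at most $k$ vertices. A \emph{polynomial kernel} for such
a problem is a polynomial-time algorithm that replaces $(G,k)$ by an instance
with the same answer and of size polynomial in $k$. In \textsc{Chordal Vertex
Deletion} (\ChVD) the target is the class of \emph{chordal} graphs: those without
a \emph{hole}, an induced cycle of length at least four. We call $X$ a
\emph{modulator} of $G$ if $G-X$ is chordal.

Marx~\cite{Marx} proved that \ChVD{} is fixed-parameter tractable and asked for a
polynomial kernel. Jansen and Pilipczuk~\cite{JP} found one. Their main theorem
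takes an instance $(G,k)$ with a modulator $M_0$, and produces an equivalent
instance $(G',k')$ with $k'\le k$ and $\Oh(k^{45}|M_0|^{29})$ vertices. Their
second theorem supplies a modulator of size $\Oh(k^4\log^2k)$, for a total of
$\Oh(k^{161}\log^{58}k)$ vertices. Agrawal, Lokshtanov, Misra, Saurabh, and
Zehavi~\cite{ALMSZkernel} lowered the bound to $\Oh(k^{12}\log^{10}k)$. Both
proofs are long, and each depends on a substantial approximation algorithm.

\paragraph{Results}
We give short proofs of both theorems of~\cite{JP}, in stronger forms. All
algorithms are deterministic. Instances with $k\le1$ can be solved by brute
force, so we assume $k\ge2$ throughout.

\begin{theorem}\label{thm:kernel}
In polynomial time, any instance $(G,k)$ of \ChVD{} can be transformed into an
equivalent instance $(G',k')$ with $k'\le k$ and $\Oh(k^{10}\log^{18}k)$
vertices.
\end{theorem}

This implies the main theorem of~\cite{JP}: if $M_0$ is empty the answer is yes,
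and otherwise we ignore $M_0$. The modulators that we use come from the next
result, whose case $U=\emptyset$ implies the second theorem of~\cite{JP}.

\begin{theorem}\label{thm:apx}
Given a graph $G$, an integer $k$, and a set $U\subseteq V(G)$, one can in
polynomial time either correctly report that every modulator of size at most $k$
meets $U$, or find a modulator of size $\Oh(k\log^2k)$ that avoids $U$.
\end{theorem}

The only outside results in the proofs are the existence of clique trees and the
ellipsoid method.

\paragraph{Techniques}
The kernel of~\cite{JP} rests on an Erd\H{o}s--P\'osa type lemma for nearly
chordal graphs, followed by seven reduction rules. The kernel
of~\cite{ALMSZkernel} starts from the same kind of modulator. It then bounds
independent sets in neighborhoods through the expansion lemma and ``irrelevant
edges'', shrinks cliques, shortens paths of the clique tree, and runs the whole
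procedure a second time. In both papers the modulator $M$ meets every hole twice.

We ask for three vertices of $M$ on every hole that matters. Each piece of the
hole outside $M$ then follows a path of the clique tree that depends only on its
two neighbors in $M$, and a third vertex of $M$ certifies that a hole survives
when the piece is rerouted. As a result, a single deletion rule removes both the
large cliques and the superfluous branches of the clique tree. A second rule
shortens the remaining paths.

The approximation algorithms of~\cite{JP,ALMSZapx} enumerate maximal cliques,
approximate balanced separators, and reduce a remaining special case to
\textsc{Multicut} by a second recursion. We replace these steps by one
observation about the linear relaxation: if two balls of small radius do not
touch, then their common neighbors form a clique.

Several ingredients are borrowed. Modulators that meet every obstruction several
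times, and their construction from an approximation algorithm, are the
\emph{redundant solutions} of Agrawal et al.~\cite{ALMSZinterval}, which extend
the tidying of van Bevern et al.~\cite{BMN}. Replacing a vertex of a hole while
avoiding the neighborhood of another goes back to Marx~\cite{Marx}. Forced pairs,
permitted holes, the final gadgets, the bypassing operation, and the idea of
erasing the weights on a clique are from~\cite{JP}. Both earlier kernels exchange
a solution for a minimum cut along a path of the clique tree. Region growing is
due to Leighton and Rao~\cite{LR} and Garg et al.~\cite{GVY}.

\paragraph{Related work}
Cao and Marx~\cite{CM} solve \ChVD{} in time $2^{\Oh(k\log k)}n^{\Oh(1)}$. Both
earlier kernels call this algorithm to bound $\log n$; ours does not need it.
Agrawal et al.~\cite{ALMSZapx} give an $\Oh(\log^2n)$-approximation that also
handles vertex costs. Kim and Kwon~\cite{KK} prove the Erd\H{o}s--P\'osa property
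for holes, which yields a modulator of size $\Oh(k^2\log k)$ in a yes-instance.

\paragraph{Organization}
Sections~\ref{s:prelim} and~\ref{s:informal} contain notation and an outline.
Section~\ref{s:annotated} introduces annotated instances, which are reduced in
Sections~\ref{s:cliques} and~\ref{s:link}. Section~\ref{s:apx} proves
Theorem~\ref{thm:apx} and uses only the preliminaries.
Section~\ref{s:kernel} assembles the kernel.

\section{Preliminaries}\label{s:prelim}

We write $N(S)$ and $N[S]$ for the open and closed neighborhood of a vertex or
vertex set $S$ in $G$. Paths and holes are identified with their vertex sets when
convenient. For vertex weights $w$ we put $w(S)=\sum_{v\in S}w(v)$. A clique
meets a hole in at most two vertices, and these are consecutive on the hole.

\begin{observation}[cf.~\cite{Marx}]\label{obs:hole}
Suppose that two nonadjacent neighbors $a,b$ of a vertex $y$ are joined by a walk
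whose interior avoids $N[y]$. Then $y$ and some vertices of the walk form a hole.
\end{observation}
\begin{proof}
Add $y$ to a shortest $ab$-path in the subgraph induced by the walk.
\end{proof}

\paragraph{Clique trees}
A \emph{clique tree} of a graph is a tree with a \emph{bag} $\beta(t)$ at each
node $t$, such that every bag is a clique, every clique is contained in a bag,
and the nodes whose bags contain any given vertex form a subtree. Bags need not
be maximal cliques. Every chordal graph has a clique tree, and one can be found
in polynomial time~\cite{Gavril}.

The \emph{adhesion} of a tree edge $e=st$ is $\adh(e)=\beta(s)\cap\beta(t)$. A
vertex set \emph{covers} a path of the tree if it meets the adhesion of each edge
of that path. Since adjacent vertices share a bag, a connected vertex set that
meets two bags covers the tree path between them.

\section{Informal description of the kernelization}\label{s:informal}

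Three rounds of calls to Theorem~\ref{thm:apx} give a modulator $M$ that meets
every relevant hole three times. In a clique tree of $G-M$, all these holes run
inside a subtree $T$ with at most $|M|^2$ leaves. We cut $T$ at its branching
nodes into paths called links, and reduce in two phases.
\begin{enumerate}
\item A vertex outside $M$ is deleted unless it is one of at most $k+1$
nonneighbors of some $y\in M$ in some adhesion of $T$. Afterwards, few vertices
occur at the ends of the links.
\item Inside a link, a solution either cuts one adhesion, apart from the vertices
spanning the whole link, or does nothing useful. At most $2k+1$ cuts per link are
worth considering, and we bypass the other vertices inside the link.
\end{enumerate}

\section{Annotated Chordal Vertex Deletion}\label{s:annotated}

Let $M\subseteq V(G)$, and let $\F$ be a family of one- and two-element subsets
of $M$, the \emph{forced sets}. A hole is \emph{permitted} if it contains no
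forced set. We call $(G,k,M,\F)$ an \emph{annotated instance} if
\begin{equation}\label{eq:three}
\text{every permitted hole has at least three vertices in $M$.}
\end{equation}
In particular, $\Gc:=G-M$ is chordal. A \emph{solution} is a modulator of size at
most $k$ that meets every forced set. Note that if $X$ meets every forced set,
then all holes of $G-X$ are permitted. A reduction is \emph{safe} if it turns an
annotated instance into an annotated instance with the same answer.

\begin{lemma}\label{lem:annotate}
Given $(G,k)$, one can in polynomial time either correctly reject it, or compute
an equivalent annotated instance $(G,k,M,\F)$ with $|M|=\Oh(k^3\log^6k)$.
\end{lemma}
\begin{proof}
To \emph{query} a set $U$, apply Theorem~\ref{thm:apx} to it. If a modulator is
returned, call it $M_U$; otherwise declare $U$ forced and put $M_U=\emptyset$.
Query $\emptyset$, and reject if it is forced. Then query $\{u\}$ for every
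$u\in M_\emptyset$, and $\{u,v\}$ for every $u\in M_\emptyset$ and
$v\in M_{\{u\}}$. Let $M$ be the union of all sets $M_U$.

Every modulator of size at most $k$ meets all forced sets, so the answer is
unchanged. A permitted hole contains a vertex $u\in M_\emptyset$, hence a second
vertex $v\in M_{\{u\}}$, and hence a third vertex in $M_{\{u,v\}}$.
\end{proof}

Fix an annotated instance. An ordered pair $(x,x')$ of distinct nonadjacent
vertices of $M$ is \emph{free} if $\{x,x'\}$ contains no forced set. For a free
pair, let $K(x,x')$ consist of those neighbors of $x$ in $\Gc$ that have a path
to $x'$ with interior in $V(\Gc)\setminus N(x)$. A common neighbor of $x$ and
$x'$ in $\Gc$ belongs to both $K(x,x')$ and $K(x',x)$.

\begin{proposition}\label{prop:clique}
For every free pair $(x,x')$, the set $K(x,x')$ is a clique.
\end{proposition}
\begin{proof}
Any two of its vertices are joined by a walk through $x'$ whose interior avoids
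$N[x]$. If they were nonadjacent, Observation~\ref{obs:hole} would give a hole
within $V(\Gc)\cup\{x,x'\}$. It would be permitted, contrary to~\eqref{eq:three}.
\end{proof}

Take a clique tree of $\Gc$. For each free pair $(x,x')$, attach a new leaf with
bag $K(x,x')$ to an original node whose bag contains this clique. Let $T$ be the
minimal subtree containing all new leaves (empty if there are none). Let
$\Pi(x,x')$ be the path in $T$ from the leaf of $(x,x')$ to the leaf of $(x',x)$.

A \emph{segment} of a permitted hole $C$ is a component $P$ of $C-M$. Its
\emph{ends} are its two neighbors $x,x'\in M$ on $C$, and a \emph{witness} for
$P$ is any other vertex $y\in C\cap M$. By~\eqref{eq:three} the ends are distinct
and a witness exists, so $(x,x')$ is a free pair. A witness has no neighbor
in~$P$.

\begin{lemma}\label{lem:segment}
Let $P$ be a segment of a permitted hole $C$, with ends $x,x'$ and witness $y$.
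\begin{enumerate}[(i)]
\item $P$ covers $\Pi(x,x')$, and no proper subset of $P$ does.
\item If $Y\subseteq V(\Gc)\setminus N(y)$ covers $\Pi(x,x')$, then
$(C\setminus P)\cup Y$ contains a hole.
\end{enumerate}
\end{lemma}
\begin{proof}
Every set that covers $\Pi(x,x')$ contains the interior of an $xx'$-path. Indeed,
the first adhesion lies in $N(x)$, the last lies in $N(x')$, and two consecutive
adhesions lie in a common bag.

The path $P$ starts in $K(x,x')$ and finishes in $K(x',x)$, so it covers
$\Pi(x,x')$. No proper subset does, because $xPx'$ is an induced path. For~(ii),
replace $xPx'$ in the path $C-y$ by an $xx'$-path through $Y$, and apply
Observation~\ref{obs:hole} to $y$.
\end{proof}

\section{Reducing cliques}\label{s:cliques}

A \emph{small cut} is a set $\adh(e)\setminus N(y)$, with $e\in E(T)$ and
$y\in M$, that has at most $k+1$ vertices.

\begin{reduction}\label{red:delete}
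If a vertex $v$ of $\Gc$ lies in no small cut, delete it.
\end{reduction}

\begin{lemma}\label{lem:delete}
Reduction~\ref{red:delete} is safe.
\end{lemma}
\begin{proof}
Deleting $v$ preserves~\eqref{eq:three} and the existence of a solution.
Conversely, let $X$ be a solution for $G-v$, and suppose that $G-X$ has a hole
$C$. Then $C$ is permitted and $v$ lies on a segment $P$ of $C$, with ends $x,x'$
and witness $y$. For each edge $e$ of $\Pi(x,x')$ with $v\in\adh(e)$, the set
$\adh(e)\setminus N(y)$ contains $v$. So it has at least $k+2$ vertices, and we
can choose one outside $X\cup\{v\}$. The chosen vertices and $P\setminus\{v\}$
together cover $\Pi(x,x')$. Lemma~\ref{lem:segment}(ii) gives a hole in $G-v-X$,
a contradiction.
\end{proof}

A \emph{junction} is a node whose degree in $T$ is not two. The junctions divide
$T$ into edge-disjoint paths, the \emph{links}. As $T$ has at most $|M|^2$
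leaves, it has at most $2|M|^2$ links. A vertex of $\Gc$ is \emph{anchored} if it
lies in the bag of a junction.

\begin{lemma}\label{lem:anchored}
At most $4(k+1)|M|^3$ anchored vertices lie in small cuts.
\end{lemma}
\begin{proof}
Fix a link $R$ and $y\in M$, and list the small cuts $\adh(e)\setminus N(y)$ with
$e\in E(R)$ in their order along $R$. An anchored vertex in the cut at $e$ occurs
in every bag between $e$ and one endpoint of $R$. Hence it lies in the first or
the last cut of the list. This gives at most $2(k+1)$ vertices for each choice of
$R$ and $y$.
\end{proof}

\section{Reducing a single link}\label{s:link}

A vertex that occurs in a bag of $T$ but is not anchored occurs, within $T$, only
at interior nodes of one link. We say that it is \emph{local} to that link. Fix a
link $R$ with endpoints $s,t$, and let $L$ be the set of its local vertices.

\subsection{Important vertices}

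For an edge $e$ of $R$ define
\[
W(e)=\adh(e)\setminus\bigl(\beta(s)\cap\beta(t)\bigr).
\]
Group the edges $e$ of $R$ with $|W(e)|\le k$ according to the set
$W(e)\setminus L$. In each group select an edge minimizing $|W(e)|$, and let $Z$
be the union of the sets $W(e)$ over the selected edges.

The set $W(e)\setminus L$ is the union of $W(e)\cap\beta(s)$ and
$W(e)\cap\beta(t)$. As $e$ moves from $s$ to $t$, the first part can only shrink
and the second can only grow. Among the edges with $|W(e)|\le k$, each part
therefore changes at most $k$ times. So there are at most $2k+1$ groups, and
\begin{equation}\label{eq:Z}
|Z|\le k(2k+1).
\end{equation}

\begin{claim}\label{cl:cross}
If a permitted hole meets $L$, then exactly one of its segments does. This
segment meets $W(e)$ for every edge $e$ of $R$, and its ends $x,x'$ satisfy
$R\subseteq\Pi(x,x')$.
\end{claim}
\begin{proof}
Let $P$ be a segment with ends $x,x'$ that contains some $v\in L$. By
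Lemma~\ref{lem:segment}(i), some edge $e_v$ of $\Pi(x,x')$ satisfies
$\adh(e_v)\cap P=\{v\}$. This edge belongs to $R$, so the leaf-to-leaf path
$\Pi(x,x')$ contains all of $R$. Moreover $P$ avoids $\beta(s)\cap\beta(t)$,
which is a subset of $\adh(e_v)\setminus\{v\}$. As $P$ covers $R$, it meets every
$W(e)$. Finally, two different segments cannot meet the same clique $W(e)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If there is a solution, then there is one that avoids $L\setminus Z$.
\end{lemma}
\begin{proof}
Let $X$ be a solution. The set $X\setminus L$ meets every forced set and every
hole that avoids $L$.

\smallskip\noindent\textbf{Case 1: $W(e)\subseteq X$ for some edge $e$ of $R$.}
Then $|W(e)|\le k$. Let $e'$ be the selected edge in the group of $e$, and put
$X'=(X\setminus L)\cup W(e')$. We have $W(e')\setminus L\subseteq X$ and
$|W(e')\cap L|\le|W(e)\cap L|\le|X\cap L|$, so $|X'|\le|X|$. By
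Claim~\ref{cl:cross}, $X'$ also meets the permitted holes through $L$. Thus $X'$
is the desired solution.

\smallskip\noindent\textbf{Case 2: every edge $e$ of $R$ has a vertex
$u_e\in W(e)\setminus X$.}
We show that $X\setminus L$ is a solution. If not, choose a hole $C$ of
$G-(X\setminus L)$ with as few vertices in $M$ as possible. It is permitted and
meets $L$. Let $P$ be its segment from Claim~\ref{cl:cross}, with ends $x,x'$ and
witness $y$.

Suppose that some $u_e$ is adjacent to $y$. A common neighbor of $x$ and $x'$ in
$\Gc$ lies in every bag of $\Pi(x,x')$, whereas $u_e\notin\beta(s)\cap\beta(t)$.
By symmetry we may therefore assume that $u_e$ is not adjacent to $x'$. Since $P$
meets the clique $W(e)$, the vertex $u_e$ has a neighbor on $P$. Start at the
neighbor of $x'$ on $P$, follow $P$ to a neighbor of $u_e$, and step to $u_e$ and
then to $y$. Continue along $C-x$ to the other neighbor of $x'$ on $C$.
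Observation~\ref{obs:hole}, applied to $x'$ and this walk, gives a hole within
$(C\setminus\{x\})\cup\{u_e\}$. This contradicts the choice of $C$.

Hence $Y=(P\setminus L)\cup\{u_e:e\in E(R)\}$ avoids $N(y)$. It also avoids $X$.
It covers $\Pi(x,x')$, because vertices of $L$ lie in no adhesion of $T$ outside
$R$. The set $C\setminus P$ avoids $L$ by Claim~\ref{cl:cross}, so it avoids $X$
too. Now Lemma~\ref{lem:segment}(ii) gives a hole in $G-X$, a contradiction.
\end{proof}

\subsection{Bypassing the other vertices}

To \emph{bypass} a vertex $v$ is to make $N(v)$ a clique and then delete $v$.

\begin{observation}\label{obs:bypass}
Let $G'$ arise from $G$ by bypassing $v$. If $C$ is a hole of $G'$, then $C$ or
$C\cup\{v\}$ induces a hole of $G$.
\end{observation}
\begin{proof}
If $C$ uses no new edge, it is a hole of $G$. If it uses a new edge $ab$, then it
has no other vertex in the clique $N(v)$ of $G'$, and we insert $v$ between $a$
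and $b$.
\end{proof}

\begin{reduction}\label{red:bypass}
If for some link there is a vertex $v\in L\setminus Z$, bypass it.
\end{reduction}

\begin{lemma}\label{lem:bypass}
Reduction~\ref{red:bypass} is safe.
\end{lemma}
\begin{proof}
Let $G'$ be the new graph. By Observation~\ref{obs:bypass} it
satisfies~\eqref{eq:three}, and a solution for $G$ that avoids $v$ is a solution
for $G'$. With Lemma~\ref{lem:exchange} this proves one direction.

Now let $X$ be a solution for $G'$, and suppose that $G-X$ has a hole $C$. As $v$
is not anchored, it is not a common neighbor of a free pair. By~\eqref{eq:three},
the permitted hole $C$ has two nonadjacent vertices in $M$, and they form a free
pair. So some $y\in C\cap M$ is not adjacent to $v$, and $y$ has the same
neighbors in $G$ and $G'$. Let $a,b$ be its neighbors on $C$. The path $C-y$,
with $v$ skipped if it occurs, joins $a$ to $b$ in the chordal graph $G'-X$. By
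Observation~\ref{obs:hole}, $ab$ must be a new edge. Then $y,a,v,b$ is a hole of
$G-X$, and~\eqref{eq:three} gives $a,b\in M$. Thus $(a,b)$ is a free pair with
common neighbor $v$, a contradiction.
\end{proof}

\section{Approximation algorithm}\label{s:apx}

We prove Theorem~\ref{thm:apx} by rounding a fractional solution, scaled so that
each vertex has weight at most one and each hole has at least logarithmic weight.

\begin{lemma}\label{lem:round}
Let $h\ge0$ be an integer, and let $w\colon V(G)\to[0,1]$ be rational weights
such that $w(V(G))<2^h$ and every hole has weight more than $8h+6$. Then one can
find in polynomial time a modulator of size at most $h\cdot w(V(G))$ whose
vertices all have positive weight.
\end{lemma}
\begin{proof}
We use induction on $n=|V(G)|$. If $G$ is chordal, return $\emptyset$. Otherwise
$h\ge1$, and there are two nonadjacent vertices $z_1,z_2$. The \emph{distance}
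between two vertices is the least weight of a path joining them, endpoints
included. Put $\rho=2h+1$ and $A_0=\{z_2\}$. For $i=1,2$ in turn, let $A_i$ be
the ball of radius $\rho$ around $z_i$ in the graph $G-N[A_{i-1}]$. This is
meaningful for $i=2$ because $A_1$ avoids $N[z_2]$. The sets $A_1$ and $A_2$ are
disjoint, so we can fix $i\in\{1,2\}$ with $w(A_i)<2^{h-1}$.

Write $A=A_{i-1}$, and let $d(v)$ be the distance from $z_i$ to $v$ in $G-N[A]$.
For real $r\in[1,\rho]$ put
\[
B_r=\{v\notin N[A]: d(v)\le r\},\qquad S_r=N(B_r)\setminus N(A).
\]
Then $z_i\in B_r\subseteq B_\rho=A_i$. Every $v\in S_r$ satisfies
\begin{equation}\label{eq:shell}
r<d(v)\le r+w(v),
\end{equation}
and in particular has positive weight.

\smallskip\noindent\textbf{Choosing a radius.}
Some $r$ satisfies $|S_r|\le w(B_r)$. Otherwise the integer $|S_r|$ is always at
least $\max\{1,w(B_r)\}$. By~\eqref{eq:shell}, a vertex $v$ lies in $S_r$ only
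for $r$ in an interval of length $w(v)$, and $S_r\subseteq B_{j+2}\setminus B_j$
for $r\in[j,j+1]$. For $j=1,3,\dots,2h-1$ we get
\[
w(B_{j+2})-w(B_j)\;\ge\;\int_j^{j+1}|S_r|\,dr\;\ge\;\max\{1,w(B_j)\}.
\]
Hence $w(B_\rho)\ge2^{h-1}$, a contradiction. There are at most $n$ distinct
balls, so we can find a suitable $r$. Put $B=B_r$, $S=S_r$, and
$K=N(B)\cap N(A)$, so that $N(B)=S\cup K$.

\smallskip\noindent\textbf{The set $K$ is a clique.}
Any two vertices of $A$ are joined within $A$ by a path of weight at most
$2\rho$, and the same holds for $B$. So two nonadjacent vertices of $K$ would be
joined by an induced path through $A$ and by one through $B$, each with interior
of weight at most $2\rho$. As $B$ avoids $N[A]$, these paths would form a hole of
weight at most $4\rho+2=8h+6$.

\smallskip\noindent\textbf{Recursion.}
A hole stays connected when the vertices of a clique are removed. Therefore every
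hole of $G-S$ lies in $G[B\cup K]$ or in $G-B$. Both graphs are smaller than $G$,
since they miss $A$ and $z_i$, respectively. Apply induction to $G-B$ with the
same $h$ and $w$. Apply it to $G[B\cup K]$ with $h-1$, after setting the weights
on $K$ to zero. This is allowed, because $w(B)<2^{h-1}$ and each hole loses
weight at most two. The two results together with $S$ form a modulator of size at
most
\[
h\bigl(w(V(G))-w(B)\bigr)+(h-1)\,w(B)+w(B)=h\cdot w(V(G)).
\]

The recursion has depth at most $n$. The total weight is divided between the two
calls, and a call on a nonchordal graph has total weight more than one. So each
level has at most $n$ such calls, and the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Consider the linear constraints on $f\colon V(G)\to[0,1]$ given by $f(U)=0$,
$f(V(G))\le k$, and $f(C)\ge1$ for every hole $C$. We can find a hole of minimum
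weight in polynomial time: for each induced path $a,y,b$, compute a lightest
$ab$-path with interior outside $N[y]$, and use Observation~\ref{obs:hole}. This
is a separation oracle, so the ellipsoid method finds a rational feasible point
or proves infeasibility in polynomial time~\cite{GLS}. If the constraints are
infeasible, every modulator of size at most $k$ meets $U$.

Otherwise let $f$ be feasible. Take the least integer $h\ge0$ with $(8h+7)k<2^h$,
so that $h=\Oh(\log k)$, and put $w=(8h+7)f$. Delete the at most $(8h+7)k$
vertices with $w(v)>1$, and apply Lemma~\ref{lem:round} to the remaining graph.
Altogether we obtain a modulator of size at most $(h+1)(8h+7)k=\Oh(k\log^2k)$.
Its vertices have positive weight, so it avoids $U$.
\end{proof}

\section{Kernelization algorithm}\label{s:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Lemma~\ref{lem:annotate}, and output $(C_4,0)$ if it rejects. Otherwise
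apply Reductions~\ref{red:delete} and~\ref{red:bypass} as long as possible,
recomputing $T$ after each step. Each step takes polynomial time and removes a
vertex. In the final instance $(G,k,M,\F)$ every vertex outside $M$ lies in a
small cut, so it is anchored or local. By Lemma~\ref{lem:anchored}
and~\eqref{eq:Z},
\[
|V(G)|\le|M|+4(k+1)|M|^3+2k(2k+1)|M|^2=\Oh(k^{10}\log^{18}k).
\]

To remove the annotations, make each forced set $U$ a clique, and extend it to a
hole of length four by $4-|U|$ new vertices with no other neighbors. This adds at
most $3|M|^2$ vertices. Call the resulting graph $G'$, and output $(G',k)$.

Let $X$ be a solution of the annotated instance. In $G'-X$ no added edge inside
$M$ survives and no new vertex lies on a cycle, so $G'-X$ is chordal. Conversely,
take a modulator $X'$ of $G'$ of size at most $k$, and replace each new vertex in
it by a vertex of the corresponding forced set. The resulting set $X$ meets every
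forced set. Hence $G-X$ is an induced subgraph of $G'-X'$, and $X$ is a solution.
\end{proof}

\subsection{A smaller exponent}

The proof of Theorem~\ref{thm:kernel} is complete. We add an optional refinement,
which chooses the witness more carefully.

\begin{proposition}\label{prop:eight}
Theorem~\ref{thm:kernel} holds with $\Oh(k^8\log^{14}k)$ vertices.
\end{proposition}
\begin{proof}
The set $M_\emptyset\subseteq M$ from Lemma~\ref{lem:annotate} has size
$\Oh(k\log^2k)$, and it remains a modulator throughout by
Observation~\ref{obs:bypass}. Strengthen Reduction~\ref{red:delete} so that $v$
is deleted unless it lies in a small cut $\adh(e)\setminus N(y)$ for which
\begin{enumerate}[(a)]
\item $y\in M_\emptyset$, or
\item $e$ lies on $\Pi(x,x')$ for a free pair with $x\in M_\emptyset$ and
$v\in K(x,x')$.
\end{enumerate}

To see that this is safe, take $X,C,P,x,x'$ as in Lemma~\ref{lem:delete}. If $P$
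has a witness in $M_\emptyset$, that proof applies because (a) fails. Otherwise
we may assume $x\in M_\emptyset$; let $p$ be the neighbor of $x$ on $P$. If
$v=p$, the proof applies with any witness because (b) fails. If $v\ne p$, then
$v\notin N(x)$. As (a) fails, we can choose the replacements for $v$ from the
sets $\adh(e)\setminus N(x)$. The resulting cover of $\Pi(x,x')$ contains the
interior of an $xx'$-path in $G-v-X$, on which $p$ is the only neighbor of $x$.
Substitute this path for $xPx'$ in $C$. Observation~\ref{obs:hole}, applied to
$x$, again gives a hole in $G-v-X$.

By the proof of Lemma~\ref{lem:anchored}, at most $4(k+1)|M_\emptyset||M|^2$
anchored vertices satisfy~(a). A vertex that satisfies~(b) for given $x,x',y$
lies in the first small cut of the form $\adh(e)\setminus N(y)$ along
$\Pi(x,x')$. So at most $(k+1)|M_\emptyset||M|^2$ vertices satisfy~(b). Local and
new vertices are counted as before, and the total is
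$\Oh(k|M_\emptyset||M|^2+k^2|M|^2)=\Oh(k^8\log^{14}k)$.
\end{proof}

\section{Conclusion}

One rounding lemma and two reduction rules suffice for a polynomial kernel for
\ChVD. Jansen and Pilipczuk~\cite{JP} expected a kernel bound of degree at most
ten. Proposition~\ref{prop:eight} confirms this for the number of vertices. Our
kernel may be dense, so we do not obtain such a bound on its encoding size. It
would also be interesting to know whether the logarithmic factors in
Theorem~\ref{thm:apx} can be removed, since they are the only source of
logarithms in the kernel.

\end{document}
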